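\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\aten}{{\overline{10}}}

\begin{document}

\title{THE ANTIDECUPLET WIDTH IN CHIRAL SOLITON MODELS\\ BEYOND FIRST ORDER IN THE ROTATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The narrow $\Theta^+$ of the chiral quark soliton model rests on a cancellation that becomes exact in the nonrelativistic limit. It was derived at first order in the angular velocity, although all orders contribute at leading order in $N_c$. We sum them. For nonrelativistic valence quarks in the chiral limit, the width is then at least $3/4$ of the value obtained with no cancellation, and it diverges where the first order formula gives zero. We also drop the assumption of rigid rotation and bound the full large $N_c$ kaon--soliton amplitude in the nonrelativistic limit. For any binding potential it has no exotic bound state and no narrow $\Theta^+$ pole.
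\end{abstract}

\section{Does the nonrelativistic limit make $\Theta^+$ narrow?}

The $\Theta^+$ left the particle listings in 2008. If it exists, its width is below about 0.5~MeV \cite{Odyssey}. The main argument that so small a width is possible comes from the chiral quark soliton model \cite{DPP}. In the form reviewed by Prasza{\l}owicz \cite{MP}, the width is proportional to $G_\aten^2\,p_K^3$, where \cite{MPGamma,PP}
\begin{equation}
G_\aten=G_0-\frac{N_c+1}{4}\,G_1-\frac12\,G_2,\qquad
\Delta M_{\aten-8}=\frac{N_c+3}{4I_2}.
\label{old}
\end{equation}
In the chiral limit this gives $\Gamma=\mathcal O(N_c^0)$. The coefficient, however, vanishes in the small soliton limit, where the valence quarks are nonrelativistic and the Dirac sea is negligible, because there $G_0:G_1:G_2=(N_c+2):4:2$ \cite{limit}. The cancellation has since been extended to the 27-plet \cite{PP} and to heavy pentaquarks \cite{heavy}.

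Equation (\ref{old}) treats the rotation as slow and rigid, which large $N_c$ does not justify for exotic states \cite{Cohen,IKOR}. Pobylitsa found that the exotic rotator states are absent in a solvable model with quarks at one point and no mesons \cite{Pobylitsa}. In the Skyrme model, kaon--soliton scattering shows at most a broad resonance \cite{IKOR,WW,DP}, and Ref.~\cite{WW} finds only one decay operator there. The kaon fluctuations of the Nambu--Jona-Lasinio soliton were studied numerically, with no exotic bound state found \cite{ARW,WW}. Jaffe and Jain argued that a very narrow $\Theta^+$ is hard to obtain from potential scattering \cite{JJ}.

To our knowledge none of these works determines what becomes of the cancellation itself, which is a property of the valence quarks. We do so in two steps. In Section~3 we keep the rigid rotation but no longer take it to be slow. In Section~4 we keep all kaon modes. In both cases the zero of the width is replaced by a lower bound.

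\section{Chiral models}

We start from $\mathcal L=\bar q\,(i\!\not\!\partial-MU^{\gamma_5})\,q$, with $N_c$ quarks on the valence level $E$ of a hedgehog field $U_0$. The sea is represented by a local meson Lagrangian with at most two time derivatives, such as the Weinberg term with or without the Skyrme term. We work throughout at leading order in $N_c$, with $F^2\propto N_c$ and $F=93$~MeV at $N_c=3$. The Hartree approximation is then exact, and excitations of energy $\mathcal O(1)$ are small oscillations about it \cite{Witten,CK}.

\paragraph{Rigid rotation.}
In the chiral limit put $U=\mathcal R\,U_0\mathcal R^\dagger$ with
\[
\mathcal R=\exp\begin{pmatrix}0&-\sqrt2\,z^*e\\ \sqrt2\,z\,e^\dagger&0\end{pmatrix},
\]
where $e$ is a unit isospinor and $z(t)=\mathcal O(N_c^{-1/2})$. The rotated valence level has the strange component $z\psi$, where $\psi=\sqrt2\,e^\dagger\psi_{\rm val}$ has unit norm. Let $s$ be the actual strange component of the valence wave function, with $e^{-iEt}$ removed. In the rotating frame it becomes $s-z\psi$. The sea contributes $\frac12I_2^{\rm sea}\sum_{a=4}^7\Omega_a^2=4I_2^{\rm sea}|\dot z|^2$. To second order in the amplitudes, therefore,
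\begin{equation}
L_{\rm rot}=N_c\left[s^\dagger i\partial_ts-(s-z\psi)^\dagger X\,(s-z\psi)+i_s|\dot z|^2\right].
\label{Lrot}
\end{equation}
Here $X=H_0-E$, $H_0$ is the Hamiltonian of the strange quark, which does not feel the hedgehog, and $i_s=4I_2^{\rm sea}/N_c$. No expansion in time derivatives has been made. We write $\av{\cdot}$ for averages in $\psi$, and define
\begin{equation}
i_v=\av{X^{-1}}=\frac{4I_2^{\rm val}}{N_c},\qquad
\omega_0=\frac{1}{i_v+i_s}=\frac{N_c}{4I_2},\qquad
\epsilon=\frac{I_2^{\rm sea}}{I_2},\qquad \gamma=\frac{G_0^{\rm sea}}{G_0}.
\end{equation}
For nonrelativistic valence quarks $X$ is positive and spin independent. The small soliton limit has in addition $\epsilon=\gamma=0$.

\paragraph{Nonrelativistic soliton.}
The small soliton limit is usually taken by shrinking a trial profile. Such a profile is not a stationary point and defines no scattering problem. A self-consistent soliton with the same two properties, slow quarks and a negligible sea, follows from the nonrelativistic weak field form of the Lagrangian (cf.\ Ref.~\cite{MG}):
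\begin{equation}
\mathcal L=\frac14{\rm Tr}\,\partial_\mu\varphi\,\partial^\mu\varphi-m^2K^\dagger K
+q^\dagger\Big(i\partial_t-h-\mu P_s-\frac{\vec\sigma\cdot\vec\nabla\varphi}{2F}
+\frac{iw}{8F^2}[\varphi,\dot\varphi]\Big)q .
\label{LNR}
\end{equation}
Here $\varphi=\varphi^a\lambda^a$, and $h=p^2/2M+V(r)$ contains an arbitrary flavor blind potential, which may vanish. The projector $P_s$ selects the strange quark. The pions are massless, while $m\ge0$ and $\mu\ge0$ break SU(3). Chiral symmetry requires $w=1$, and $w=0$ is the linear Yukawa model. We allow $0\le w\le1$.

The valence state is an $s$ wave $\psi(r)$ times the spin--isospin singlet. For the static field $\vec\pi=\vec\nabla f$ the interaction is $-\nabla^2f/2F$, and the field equation gives $\nabla^2f=N_c\psi^2/2F$. Hence
\begin{equation}
L\psi=0,\qquad L=X-W,\qquad X=h-E,\qquad W=\frac{N_c\psi^2}{4F^2}.
\label{Hartree}
\end{equation}
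We take any bounded, nodeless, normalized solution. Every smooth profile of this kind occurs for a suitable $V$. Since $\av{g|L|g}=\frac1{2M}\int\psi^2|\nabla(g/\psi)|^2$, we have $L\ge0$. This is the only property of the quark spectrum used in Section~4.

Three moments of $W$ will appear, all $\mathcal O(N_c^0)$:
\begin{equation}
b=\int_0^\infty\! r^2W\,dr=\frac{N_c}{16\pi F^2},\qquad
a=\int_0^\infty\! rW\,dr=b\av{r^{-1}},\qquad
\Phi=\int_0^\infty\! W\,dr=b\av{r^{-2}}.
\end{equation}
Hardy's inequality gives $\Phi\le4b\av{p^2}$, and $a^2\le b\,\Phi$. The chiral angle is $f'/F=2r^{-2}\int_0^rW r'^2dr'\le2\Phi$. The nonrelativistic limit thus implies $\Phi,a\to0$ and a weak pion field.

\section{Exotics to all orders in the rotation}

The field $s$ annihilates a strange quark, so modes of strangeness $+1$ have $z,s\propto e^{+i\omega t}$ with $\omega>0$. The equations of motion of (\ref{Lrot}) give
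\begin{equation}
s=z\,y\,\psi,\qquad y=\frac{X}{X+\omega},\qquad i_s\,\omega=\av y .
\label{root}
\end{equation}
Eliminating $s$ leaves the Lagrangian $\Pi(\omega)|z|^2$ with $\Pi=N_c(i_s\omega^2-\omega\av y)$. One quantum has $|z|^2=1/\Pi'(\omega)$. Using $\partial_\omega(\omega y)=y^2$, we find at the root
\begin{equation}
\Pi'=N_c\,\big(2\eta-\av{y^2}\big),\qquad \eta\equiv i_s\omega=\av y .
\end{equation}

The strangeness changing axial current is linear in the amplitudes. Its sea part is proportional to $z$. Its nonrelativistic valence part is the overlap of $s$ with $\vec\sigma\psi$, which is $\av y$ times its value for a static rotation. The operator multiplying $G_0$ in the rotator corresponds to $y=1$ and $\Pi'=N_c$. The constant that replaces $G_\aten$ is therefore
\begin{equation}
\frac{G_\Theta}{G_0}=\frac{\gamma+(1-\gamma)\,\eta}{\sqrt{2\eta-\av{y^2}}}\,.
\label{Gnew}
\end{equation}
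Following Ref.~\cite{MP} we take $\Gamma\propto G_\Theta^2\,\omega^3$. Let $\Gamma_0\propto G_0^2\,\omega_0^3$ be the width that the rotator would have with no cancellation, that is with $G_1=G_2=0$.

The known result is recovered by truncating $\av y=1-\omega\av{X^{-1}}+\omega^2\av{X^{-2}}-\dots$ after two terms. This gives $\omega=\omega_0$, $\Pi'=N_c$ and
\begin{equation}
G_\aten/G_0=\gamma+(1-\gamma)\,\epsilon,
\label{first}
\end{equation}
which is (\ref{old}) at large $N_c$, with $G_1/G_0=4/N_c$ at $\epsilon=\gamma=0$. But every term of the series is $\mathcal O(N_c^0)$. At $\epsilon=0$ we even have $\omega_0^n\av{X^{-n}}\ge(\omega_0i_v)^n=1$, so the series diverges at the point where the cancellation is claimed.

\medskip\noindent{\bf Result 1.} {\it
(i) For Dirac valence quarks and any hedgehog, a root of (\ref{root}) with $0<\omega<M+E$ satisfies
\begin{equation}
i_s\omega\,(1+i_v\omega)\ge1 .
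\label{Jensen}
\end{equation}
In particular there is no such root when the sea has no inertia.

(ii) For nonrelativistic valence quarks with $\epsilon>0$ and $0\le\gamma\le1$ there is exactly one positive root. It has $0<\eta<1$ and
\begin{equation}
\frac{G_\Theta^2}{G_0^2}\ge\frac{\eta}{2-\eta},\qquad
\frac{\omega}{\omega_0}\ge\sqrt{\frac{3}{4\epsilon}},\qquad
\frac{\Gamma}{\Gamma_0}\ge\max\Big(\frac34,\ \frac{9}{32\,\epsilon}\Big).
\label{R1}
\end{equation}}

To prove (i), note that the spectrum of $X$ lies in $X\ge M-E$ and $X\le-M-E$. Hence $1+\omega/X>0$, and $y=(1+\omega/X)^{-1}$ is convex in $1/X$. Jensen's inequality gives $\av y\ge(1+i_v\omega)^{-1}$, which is (\ref{Jensen}).

In case (ii) $X>0$, so (\ref{Jensen}) holds with no restriction on $\omega$. As $\omega$ grows from $0$ to $\infty$, $\av y$ falls from 1 to 0, so the root exists and is unique. The numerator of (\ref{Gnew}) is at least $\eta$, and $\av{y^2}\ge\eta^2$. This gives the first inequality. From (\ref{Jensen}),
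\begin{equation}
\frac{\eta}{\epsilon}=\frac{\omega}{\omega_0}=\eta+i_v\omega\ge\frac{Q}{\eta},\qquad Q=1-\eta+\eta^2\ge\frac34 .
\label{Q}
\end{equation}
Thus $\eta^2\ge3\epsilon/4$. This gives the second inequality, and also $\Gamma/\Gamma_0\ge(\eta/2)(\eta/\epsilon)^3\ge9/(32\epsilon)$.

It remains to obtain the constant $3/4$. The first inequality and (\ref{Q}) imply
\begin{equation}
\frac{\Gamma}{\Gamma_0}\ge\frac{Q^3}{\eta^2(2-\eta)} .
\label{envelope}
\end{equation}
Let $D=Q^3-\frac34\eta^2(2-\eta)$. Then
$D''=6Q(2\eta-1)^2+6Q^2-3+\frac92\eta\ge\frac38$, so $D$ lies above its tangent at $\eta=3/4$:
\[
D\ge\frac{37}{4096}+\frac{3}{512}\Big(\eta-\frac34\Big)\ge\frac{19}{4096}>0 .
\]
This completes the proof.

The bounds are close to optimal. If $X$ takes a single value and $\gamma=0$, then (\ref{envelope}) is an equality. It gives $\Gamma/\Gamma_0=2197/2880\simeq0.763$ at $\eta=3/4$, and $\Gamma/\Gamma_0\simeq1/(2\epsilon)$ for $\epsilon\to0$. The first order formula (\ref{first}) gives $\epsilon^2$ instead.

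Part of the cancellation does survive. For $\gamma=0$, the inequality $\av{y^2}\le\av y$ gives $G_\Theta^2/G_0^2\le\eta$, and $\eta\to0$ when $i_s\to0$ at fixed $X$. But $G_\Theta/G_0$ falls no faster than $\epsilon^{1/4}$, while the state moves up in energy. If $\omega$ is instead fixed to a measured mass, the first inequality in (\ref{R1}) applies with $\eta=4I_2^{\rm sea}\omega/N_c$.

\section{Exotics in kaon--soliton scattering}

Result 1 still assumes a rigid meson field and infers the width from the axial current. We now remove both assumptions for the model (\ref{LNR}).

This model does show the first order cancellation. Its kaons are emitted by the quark current alone, so $\gamma=0$. Also $i_v\ge1/\av X=1/\av W$, and
\[
i_s=\frac1{N_c}\int\vec\pi^{\,2}=\iint\frac{\psi^2(\vec r\,)\,W(\vec r\,')}{4\pi|\vec r-\vec r\,'|}\le a .
\]
For a profile of fixed shape and growing radius $R$, the rotator therefore predicts
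\begin{equation}
\omega_0\le\av W=\mathcal O(R^{-3}),\qquad G_\aten/G_0=\epsilon\le a\av W=\mathcal O(R^{-4}),
\label{rotor}
\end{equation}
that is, an arbitrarily light and narrow $\Theta^+$.

Let $K$ be the kaon doublet and $s$ the strange valence amplitude, and put $\zeta=\sqrt{N_c}\,i\tau_2s^*$. The singlet valence state converts $\vec\sigma$ into $\vec\tau$, and the quadratic part of (\ref{LNR}) becomes
\begin{align}
\mathcal L_2={}&|\dot K|^2-|\nabla K|^2-m^2|K|^2+\tfrac i2wW(\dot K^\dagger K-K^\dagger\dot K)\nonumber\\
&-\zeta^\dagger(i\partial_t+X+\mu)\zeta-\sqrt W\,(\zeta^\dagger\vec\tau\cdot\vec\nabla K+{\rm c.c.}).
\label{L2}
\end{align}
For $w=0$ this is exact. For $w\ne0$ we have dropped the part of the commutator that contains the static pion field. It is of higher order in the chiral angle, like the terms already omitted from (\ref{LNR}). Results 2 and 3 below are exact statements about (\ref{L2}).

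Take $K,\zeta\propto e^{-i\omega t}$, and set $k^2=\omega^2-m^2$ and $\nu=\omega+\mu$. The equations of motion are
\[
(k^2+\nabla^2-w\omega W)K+\vec\tau\cdot\vec\nabla(\sqrt W\zeta)=0,\qquad
(X+\nu)\zeta+\sqrt W\,\vec\tau\cdot\vec\nabla K=0 .
\]
In terms of $u=\vec\tau\cdot\vec\nabla K+\sqrt W\zeta$, the second reads $(L+\nu)\zeta=-\sqrt W u$. Hence
\begin{equation}
\vec\tau\cdot\vec\nabla K=(1+\Lambda)u,\qquad
\vec\tau\cdot\vec\nabla u=-(k^2-w\omega W)K,\qquad
\Lambda=\sqrt W\frac1{L+\nu}\sqrt W .
\label{Dirac}
\end{equation}
At $\omega=m=\mu=0$ the rotational zero mode is the solution with $u=0$ and $\zeta\propto\psi$. Since $L\ge0$, for real $\omega>0$ we have $0\le\Lambda\le W/\nu$, whatever the quark spectrum.

The $P_{01}$ wave, which contains $\Theta^+$, is the $p$ wave of grand spin $1/2$ \cite{WW}. With a constant isospinor $\chi$, put $u=\chi A/r$ and $K=\vec\tau\cdot\hat r\,\chi B/(kr)$. For $\Psi=(A,B)^T$, Eq.~(\ref{Dirac}) becomes
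\begin{equation}
\begin{pmatrix}-k&\partial_r+1/r\\-\partial_r+1/r&-k\end{pmatrix}\Psi=\mathcal V\Psi,\qquad
\mathcal V={\rm diag}\Big(k\Lambda,\,-\frac{w\omega}{k}W\Big).
\label{radial}
\end{equation}
With $x=kr$, the free solutions are
\[
\Psi_1=\Big(\sin x,\ \frac{\sin x}{x}-\cos x\Big)^T,\qquad
\Psi_2=\Big(\cos x,\ \frac{\cos x}{x}+\sin x\Big)^T .
\]
Their Wronskian is 1. The phase shift is defined by $\Psi\to{\rm const}\,(\Psi_1\cos\delta+\Psi_2\sin\delta)$.

\medskip\noindent{\bf Result 2.} {\it
Let $m=\mu=0$ and $J(\Gamma)=\int_0^\infty We^{\Gamma r}dr$, with $\Gamma\ge0$. If $J(\Gamma)<1/5$, the amplitude $e^{i\delta}\sin\delta$ has no pole in the strip ${\rm Re}\,\omega>0$, $|{\rm Im}\,\omega|\le\Gamma/2$, and its modulus there is at most $5J/(1-5J)$. There is also no normalizable $P_{01}$ state, that is no state of zero width, at any $\omega>0$. In particular, for quarks confined to a radius $R$, every pole of positive energy has a width
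\begin{equation}
\Gamma\ge\frac1R\,\ln\frac{1}{5\Phi}.
\label{R2}
\end{equation}}

We use the Birman--Schwinger method \cite{RS}. The outgoing wave is $\Psi_+=\Psi_2+i\Psi_1=e^{ix}(1,\,1/x-i)^T$. The Green function $\mathcal G(r,r')$ equals $\Psi_1(r)\Psi_+^T(r')$ for $r<r'$ and $\Psi_+(r)\Psi_1^T(r')$ for $r>r'$. Write $\mathcal V=\sqrt W\mathcal K\sqrt W$ with $\mathcal K={\rm diag}(\omega(L+\omega)^{-1},-w)$. Then $\Psi=\Psi_1+\mathcal G\mathcal V\Psi$ gives
\begin{equation}
e^{i\delta}\sin\delta=\int dr\,(\sqrt W\Psi_1)^T\,\mathcal K\,\big(1-\sqrt W\mathcal G\sqrt W\,\mathcal K\big)^{-1}\sqrt W\Psi_1 .
\label{amp}
\end{equation}
For ${\rm Re}\,\omega>0$, the operator $\mathcal K$ is analytic and $\|\mathcal K\|\le1$, because $L\ge0$. The lower component of $\Psi_1$ equals $x\int_0^1v\sin(xv)\,dv$. For complex $x$ we therefore have
\[
|\Psi_1|\le\sqrt5\,\min(1,|x|)\,e^{|{\rm Im}\,x|},\qquad
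|\Psi_+|\le\sqrt5\,\max(1,|x|^{-1})\,e^{|{\rm Im}\,x|}.
\]
In the strip this gives $|\mathcal G(r,r')|\le5e^{\Gamma(r+r')/2}$. The Hilbert--Schmidt norm of $\sqrt W\mathcal G\sqrt W$ is then at most $5J<1$, and $\|\sqrt W\Psi_1\|^2\le5J$. The Neumann series for (\ref{amp}) converges uniformly, which proves analyticity and the bound. A normalizable solution would satisfy $\Psi=\mathcal G\mathcal V\Psi$, which the same estimate excludes. Finally, $J\le\Phi e^{\Gamma R}$ gives (\ref{R2}).

For the profiles in (\ref{rotor}) we have $\Phi\propto R^{-2}$. If they are confined to the radius $R$, any pole has $\Gamma/\omega_0$ growing at least like $R^2\ln R$. On the real axis the amplitude tends to zero uniformly in energy. The light, narrow state of the rotator is absent.

The next statement allows massive kaons and also covers couplings of realistic size.

\medskip\noindent{\bf Result 3.} {\it
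Let $m,\mu\ge0$. For any $\Phi$ there is no bound state of strangeness $+1$ with $0<\omega\le m$, in any partial wave. For $\omega>m$, the $P_{01}$ phase shift satisfies, modulo $\pi$,
\begin{align}
-\tfrac32w(\Phi+ma)\le\delta\le\Phi\qquad&\text{if}\quad 5\Phi+3ma<2\pi,\label{R3a}\\
|\delta|<\pi/2\qquad&\text{if}\quad k^2a<\nu\ \text{ and }\ w\,\omega k\,b<2\pi/3.\label{R3b}
\end{align}
Under either condition there is no normalizable $P_{01}$ state at that energy.}

\medskip
For a bound state, (\ref{Dirac}) and an integration by parts give
\[
\int u^\dagger(1+\Lambda)u=\int(k^2-w\omega W)|K|^2\le0 .
\]
Thus $u=0$, and then $K=\zeta=0$.

For $\omega>m$ we compare with the local problems in which $\Lambda$ is replaced by $\kappa W/\nu$, with $0\le\kappa\le1$. Their phase shifts $\delta_\kappa$ are the limits for $r\to\infty$ of the variable phase \cite{Calogero}. Substituting $\Psi=C(r)[\Psi_1\cos\delta(r)+\Psi_2\sin\delta(r)]$ in (\ref{radial}) gives
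\begin{equation}
\delta'=\frac{\kappa k}{\nu}W\sin^2(x+\delta)-\frac{w\omega}{k}W\,(1+x^{-2})\sin^2(\theta+\delta),\qquad
\theta=x-\arctan x,
\label{phase}
\end{equation}
with $\delta(0)=0$. So $\delta_\kappa$ is continuous and nondecreasing in $\kappa$, it is nonincreasing in $w$, and $\delta_1\le k\Phi/\nu\le\Phi$.

For $\kappa=0$ we have $\delta(r)\le0$. We also have $\theta+\delta\ge0$: this holds near the origin, and the derivative of $\theta+\delta$ is positive wherever it vanishes. Using $\theta\le x^3/3$ for $x^2\le2$, and $\sin^2\le1$ otherwise, we obtain
\[
(1+x^{-2})\sin^2(\theta+\delta)\le\min\big(\tfrac32,\tfrac34x^2\big)\le\tfrac32x .
\]
Together with $\omega\le k+m$, this gives
\begin{equation}
\delta_0\ge-\tfrac32w(\Phi+ma),\qquad \delta_0\ge-\tfrac34w\,\omega k\,b .
\end{equation}

Next, $k^2a<\nu$ implies $\delta_1<\pi/2$. It suffices to take $w=0$. If $\delta_\kappa=\pi/2$ for some $\kappa$, the kernel $(\kappa k/\nu)\sqrt{W(r)}\sin(kr_<)\cos(kr_>)\sqrt{W(r')}$ has eigenvalue 1. This is impossible, since $\sin^2(kr_<)\le k^2rr'$ bounds its Hilbert--Schmidt norm by $k^2a/\nu$.

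Under either condition, then, $[\delta_0,\delta_1]$ lies in the stated range and $\delta_1-\delta_0<\pi$. It remains to show that the true phase shift lies in $[\delta_0,\delta_1]$ modulo $\pi$.

Fix any $\alpha$ with $\delta_1<\alpha<\delta_0+\pi$. Take the Green function of the $\kappa=0$ problem that is regular at the origin and has phase $\alpha$ at infinity, and let $g(r,r')$ be its $AA$ entry. It is real, symmetric and bounded, so $T=(k/\nu)\sqrt W g\sqrt W$ is compact and self-adjoint. An eigenvalue $1/\kappa\ge1$ of $T$ would imply $\delta_\kappa=\alpha$ modulo $\pi$, which is excluded. Hence $T<1$.

Now $k\Lambda=(k/\nu)\sqrt WZ^2\sqrt W$ with $Z=[\nu/(L+\nu)]^{1/2}$. Since $0\le Z\le1$, we also have $ZTZ<1$. A regular solution of (\ref{radial}) that has phase $\alpha$, or that vanishes at infinity, satisfies $A=g\,k\Lambda A$. Then $Z\sqrt WA$ would be an eigenvector of $ZTZ$ with eigenvalue 1. No such solution exists for any $\alpha$ in the chosen range, which proves Result 3.

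As an illustration take $N_c=3$, $w=1$ and $m=495$~MeV. In static kinematics $\Theta^+(1540)$ corresponds to $\omega=600$~MeV and $k=339$~MeV. Then $\omega kb=1.40<2\pi/3$, and $k^2a<\nu$ holds whenever $\av{r^{-1}}<756$~MeV. Both conditions are weaker at lower energies. So the phase shift cannot reach $90^\circ$ up to this mass, and there is no state of zero width, unless $\av{r^{-1}}^{-1}\lesssim0.26$~fm. Since $\av{r^{-1}}\le\av{p^2}^{1/2}$, that would require quark momenta above 750~MeV, about twice the constituent mass.

\section{Closing remarks}

The identity $G_\aten=0$ is correct at first order in the angular velocity, but it does not describe a narrow state. It comes from two terms of a series that diverges at the relevant frequency. Summed to all orders, the same collective model with nonrelativistic quarks gives $\Gamma\ge\frac34\Gamma_0$. With all kaon modes included, the nonrelativistic limit has no narrow $\Theta^+$ for any binding potential.

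This also bears on the $N_c$ counting problem of Ref.~\cite{MP}. It was suggested in Ref.~\cite{MPGamma} that an exact cancellation of the leading terms would lower $\Gamma_\Theta$ to $\mathcal O(1/N_c^2)$, the order of $\Gamma_\Delta$. For nonrelativistic quarks this does not happen: (\ref{R1}) and (\ref{R2}) are positive lower bounds of order $N_c^0$.

Our results hold at leading order in $N_c$. Apart from the mass inequality (\ref{Jensen}), they assume nonrelativistic valence quarks. They do not exclude a narrow $\Theta^+$ for a relativistic soliton with a strongly polarized sea, at $N_c=3$, or in nature. They show that the nonrelativistic limit cannot serve as an argument for one.

\end{document}
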